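\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ue}{\mathbf{U}_{\mathrm e}}
\newcommand{\Ze}{\mathbf{Z}_{\mathrm e}}
\newcommand{\Zri}{\mathbf{Z}_{\mathrm{ri}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfE}{\mathfrak{E}}
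\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfB}{\mathfrak{B}^\alpha}
\newcommand{\mfM}{\mathfrak{M}^\alpha}
\newcommand{\Mred}{\mathfrak{M}_0^{\alpha,\mathrm{red}}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Vu}{\mathcal{V}_{\mathsf u}}
\newcommand{\Vz}{\mathcal{V}_{\mathsf z}}
\newcommand{\Wz}{\mathcal{W}_{\mathsf z}}
\newcommand{\Slo}{\mathscr{S}}
\newcommand{\Ga}{\mathscr{G}^\alpha}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\emph{Step #1}}}

\begin{document}

\title[Vanishing viscosity for multi-rate systems]
{A short proof of the convergence to Balanced-Viscosity solutions
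for infinite-dimensional multi-rate systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gradient systems in reflexive Banach spaces in which an elastic and an
internal variable relax on the time scales $\eps^\alpha$ and $\eps$. Mielke and
Rossi showed that, as $\eps\to0$, the solutions converge to parametrized and to
true Balanced-Viscosity solutions. We give a short proof under the same
hypotheses. The dissipation is tested with constant forces through the
Fenchel--Young inequality, and the resulting estimate for increments is
differentiated only after the limit has been taken. This replaces the
$\Gamma$-convergence analysis of the dissipation, its uniform coercivity
estimates, and Ioffe's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\subsubsection*{List of symbols}
\begin{center}\small
\begin{tabular}{lll}
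$\mfb_\psi$, $\mfB$ & contact potential, limiting B-function
 & \eqref{eq:b}, \eqref{eq:B}\\
$\Phi_\eps$, $w_\eps$ & joint viscous potential, weighted sum & \eqref{eq:Phi}\\
$K^\alpha(c)$ & set of test forces & \eqref{eq:K}\\
$\Slo=(\Slo_\sfu,\Slo_\sfz)$ & generalized slopes & \eqref{eq:slopes}\\
$\mfM_\eps$, $\Mred$, $\mfM_0[\sft,\sfq]$ & M-functions
 & \eqref{eq:Meps}, \eqref{eq:Mred}, \eqref{eq:M0}\\
$\cost$, $\Var_{\mfM_0}$ & jump cost, induced variation
 & \eqref{eq:cost}, \eqref{eq:VarM}
\end{tabular}
\end{center}

\section{Introduction}

This note concerns the passage from viscous to rate-independent evolution for
systems whose state $q=(u,z)$ consists of an elastic variable $u\in\bU$ and an
internal variable $z\in\bZ$. Throughout, $\bU$ and $\bZ$ are separable reflexive
Banach spaces, $\bQ=\bU\times\bZ$, and $T>0$ and $\alpha>0$ are fixed.

\subsection{Multi-rate systems}
Given an energy $\calE$, a $1$-homogeneous potential $\calR$, and superlinear
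potentials $\Vu$ and $\Vz$, the viscous system formally reads
\begin{equation}\label{eq:intro}
\pl\Vu(\eps^\alpha u')+\mathrm D_u\calE(t,u,z)\ni0,\qquad
\pl\calR(z')+\pl\Vz(\eps z')+\mathrm D_z\calE(t,u,z)\ni0 .
\end{equation}
For nonconvex energies its solutions may develop jumps as $\eps\to0$.
Balanced-Viscosity (BV) solutions describe the limit by an energy-dissipation
balance that retains the viscous cost of these jumps. The cost differs in the
cases $\alpha<1$, $\alpha=1$, and $\alpha>1$.

\subsection{The vanishing-viscosity approach}
Efendiev and Mielke \cite{EM} proposed to resolve the jumps by an arclength
reparametrization. For a single viscous time scale, the theory was developed by
Mielke, Rossi, and Savar\'e in \cite{MRS09,MRS12,MRS16a}. The same authors
treated \eqref{eq:intro} in \cite{MRS16b}, in finite dimensions and with smooth
energies and quadratic viscosities. A multi-rate model for plasticity and damage
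is analyzed in \cite{CR}. For the related limit without a rate-independent
potential we refer to \cite{ARS}.

The general result, for nonsmooth energies and general viscous potentials in
infinite dimensions, is due to Mielke and Rossi \cite[Thm.\,5.11]{MR}. The heart
of their proof is a lower semicontinuity estimate for the dissipation. To obtain
it they establish the Mosco convergence of rescaled B-functions (Props.\,3.2 and
3.6 there), coercivity bounds uniform in $\eps$ (Lemmas 3.3, 3.7, 5.4), and the
weak $\Gamma$-convergence of M-functions (Prop.\,5.2). They then combine local
weak compactness of the derivatives with an infinite-dimensional version of
Ioffe's theorem \cite{Iof} (Props.\,5.12 and 7.1). Their result in the original
time variable, \cite[Thm.\,6.8]{MR}, uses in addition a chain rule for BV curves
and a comparison of the two solution concepts.

\subsection{Our results}
We give a new proof of \cite[Thm.\,5.11]{MR}, stated below as Theorem
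\ref{th:pBV} together with its enhanced version \cite[Thm.\,5.14]{MR}. From it we
deduce the non-parametrized results \cite[Thms.\,6.8, 6.12]{MR}, see Theorem
\ref{th:BV} and Remark \ref{rm:opt}. No result of \cite{MR} is used, and none of
the intermediate statements listed above is needed.

The idea is as follows. Suppose that, on a parameter interval $[a,b]$, the two
slopes of the energy along the viscous solutions stay above constants $c_\sfu$
and $c_\sfz$. Take any \emph{constant} force $\xi=(\mu,\zeta)$ with
\begin{equation}\label{eq:intro.K}
\eps^{-\alpha}\Vu^*(\mu)+\eps^{-1}\Vz^*(\zeta)\le
\eps^{-\alpha}c_\sfu+\eps^{-1}c_\sfz\qquad\text{for all small }\eps .
\end{equation}
By the Fenchel--Young inequality, the energy dissipated on $[a,b]$ is at least
\[
\calR\big(\sfz_\eps(b){-}\sfz_\eps(a)\big)
+\la\xi,\sfq_\eps(b){-}\sfq_\eps(a)\ra .
\]
This expression contains neither derivatives nor singular weights, so pointwise
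convergence of the curves suffices to pass to the limit. Optimizing over $\xi$
afterwards gives both the local regularity of the limit curve and the sharp lower
bound for its dissipation. The three regimes come from reading
\eqref{eq:intro.K}: it compares sums if $\alpha=1$, and it is one of the two
lexicographic orders if $\alpha\ne1$.

The solution concepts, the reparametrization, and the use of the chain rule to
turn an energy inequality into a balance are those of
\cite{EM,MRS12,MRS16a,MR}. Localizing to the open set where a slope is positive,
and obtaining BV solutions from parametrized ones, are ideas from
\cite{MRS16a,MR}. The duality in Lemma \ref{le:HB} is classical, see
\cite[Thm.\,13.5]{Roc} and, for contact potentials, \cite[Sec.\,3]{MRS12}.
Differentiating the limit of the dissipation is a one-dimensional form of the
blow-up method of Fonseca and M\"uller \cite{FM}. Our contribution is the choice
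\eqref{eq:intro.K} of test forces and the resulting direct proof.

\subsection{Plan of the paper}
Section \ref{se:tools} contains two lemmas of convex analysis, and Section
\ref{se:setup} the hypotheses and the a priori estimates. Sections \ref{se:pBV}
and \ref{se:BV} recall the two solution concepts and state the theorems, which
are proved in Section \ref{se:proofs}.

\subsection{General notations}
We write $\psi^*$ for the Legendre--Fenchel conjugate and $\la\cdot,\cdot\ra$ for
all duality pairings. Inequalities between pairs of numbers are meant
componentwise, $\sfx$ stands for either of the labels $\sfu,\sfz$, and
subsequences are not relabeled. Statements of \cite{MR} are numbered as in the
arXiv version of December 2021.

\section{Auxiliary tools for dissipation potentials}\label{se:tools}

A \emph{viscous potential} on a Banach space $X$ is a convex, lower
semicontinuous $\psi:X\to[0,\infty)$ with $\psi(0)=0$ and
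$\psi(v)/\|v\|\to\infty$ as $\|v\|\to\infty$. Then $\psi^*$ is finite and
$\psi^*\ge0=\psi^*(0)$. Both $\psi$ and $\psi^*$ are continuous, being finite,
convex, and lower semicontinuous on a Banach space.

\subsection{Contact potentials}
The \emph{contact potential} of $\psi$ is
\begin{equation}\label{eq:b}
\mfb_\psi(v,\gamma):=\inf_{\tau>0}\ \tau\big(\psi(v/\tau)+\gamma\big),
\qquad v\in X,\ \gamma\in[0,\infty).
\end{equation}
It is upper semicontinuous, positively $1$-homogeneous in $v$, and zero for
$v=0$.

\begin{lemma}[Supporting force]\label{le:HB}
For all $v\in X$ and $\gamma\in[0,\infty)$ there is $\xi\in X^*$ with
$\psi^*(\xi)\le\gamma$ and $\la\xi,v\ra=\mfb_\psi(v,\gamma)$.
\end{lemma}
\begin{proof}
On $\R v$ the linear functional $\lambda v\mapsto\lambda\,\mfb_\psi(v,\gamma)$
lies below $\psi+\gamma$. This is trivial for $\lambda\le0$ and follows from
\eqref{eq:b} with $\tau=1/\lambda$ for $\lambda>0$. By the Hahn--Banach theorem
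for finite convex majorants \cite[Thm.\,III.5]{RS}, it has a linear extension
$\xi\le\psi+\gamma$ to $X$. Since $\psi$ is bounded near $0$, $\xi$ is
continuous, and $\xi\le\psi+\gamma$ means $\psi^*(\xi)\le\gamma$.
\end{proof}

\subsection{Test forces for two rates}
Let $\Vu$ and $\Vz$ be viscous potentials on $\bU$ and $\bZ$. For
$v=(u',z')\in\bQ$ and $c=(c_\sfu,c_\sfz)\in[0,\infty]^2$ put
\begin{equation}\label{eq:Phi}
\Phi_\eps(v):=\eps^{-\alpha}\Vu(\eps^\alpha u')+\eps^{-1}\Vz(\eps z'),\qquad
w_\eps(c):=\eps^{-\alpha}c_\sfu+\eps^{-1}c_\sfz ,
\end{equation}
so that $\Phi_\eps^*(\mu,\zeta)=w_\eps\big(\Vu^*(\mu),\Vz^*(\zeta)\big)$. For
$c\in[0,\infty)^2$, the viscous jump dissipation of \cite{MR} is
\begin{equation}\label{eq:B}
\mfB(v,c):=\begin{cases}
\mfb_{\Phi_1}(v,c_\sfu{+}c_\sfz)&\text{if }\alpha=1,\\
\mfb_{\Vz}(z',c_\sfz)&\text{if }(\alpha>1,\ c_\sfu=0)\text{ or }
   (\alpha<1,\ c_\sfz>0,\ u'=0),\\
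\mfb_{\Vu}(u',c_\sfu)&\text{if }(\alpha<1,\ c_\sfz=0)\text{ or }
   (\alpha>1,\ c_\sfu>0,\ z'=0),\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
We compare it with the support function of the set of \emph{test forces}
\begin{equation}\label{eq:K}
K^\alpha(c):=\big\{\,\xi\in\bQ^*\ \big|\ \Phi_\eps^*(\xi)\le w_\eps(c)
\text{ for all sufficiently small }\eps>0\,\big\}.
\end{equation}

\begin{lemma}[Test forces]\label{le:K}
Let $c\in[0,\infty)^2$.
\begin{enumerate}
\item[(a)] $\mfB(v,c)\le\sup\{\la\xi,v\ra\,|\,\xi\in K^\alpha(c)\}$ for all
$v\in\bQ$.
\item[(b)] If $c_\sfz>0$, or if $\alpha\ge1$ and $c_\sfu>0$, there is $\rho>0$
with $(0,\zeta)\in K^\alpha(c)$ whenever $\|\zeta\|_{\bZ^*}\le\rho$.
\item[(c)] Every $\xi\in\bQ^*$ belongs to $K^\alpha(\hat c)$ for some
$\hat c\in[0,\infty)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\alpha=1$ we have $K^1(c)=\{\Phi_1^*\le c_\sfu{+}c_\sfz\}$, and Lemma
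\ref{le:HB} applies. Let $\alpha>1$. Since
$K^\alpha(c)\supset\{0\}\times\{\Vz^*\le c_\sfz\}$, Lemma \ref{le:HB} also
settles the case $c_\sfu=0$. If $c_\sfu>0$, choose $\mu$ with
$\Vu^*(\mu)\le c_\sfu$ and $\la\mu,u'\ra=\mfb_{\Vu}(u',c_\sfu)$. For
$\lambda\in(0,1)$ convexity gives $\Vu^*(\lambda\mu)<c_\sfu$. As
$\eps^{\alpha-1}\to0$, it follows that $(\lambda\mu,\zeta)\in K^\alpha(c)$ for
\emph{every} $\zeta\in\bZ^*$. Hence the supremum is at least
$\mfb_{\Vu}(u',c_\sfu)$, and it is infinite if $z'\neq0$. For $\alpha<1$ exchange
the two variables.

(b) Let $\gamma=c_\sfz$ in the first case and $\gamma=c_\sfu$ in the second,
where $\eps^{-1}\le\eps^{-\alpha}$ for $\eps\le1$. Then
$K^\alpha(c)\supset\{0\}\times\{\Vz^*\le\gamma\}$, and $\Vz^*$ is continuous at
$0$.

(c) For $\xi=(\mu,\zeta)$ take $\hat c=(\Vu^*(\mu),\Vz^*(\zeta))$.
\end{proof}

\section{Setup and estimates for the viscous system}\label{se:setup}

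The following assumptions are all contained in
\cite[Hyps.\,4.1--4.3, 4.5, 4.10]{MR}. We omit the parts that our proof does not
use, such as $\pl\mathcal V_\sfx(0)=\{0\}$ and the attainment of the infima in
\eqref{eq:slopes}.

\subsection{Function spaces and dissipation potentials}

\begin{hypothesis}[Spaces and potentials]\label{hy:diss}
There are reflexive spaces $\Ue,\Ze$ and a Banach space $\Zri$ such that
$\Ue\subset\bU$ and $\bZ\subset\Zri$ continuously and $\Ze\subset\bZ$ compactly.
The functionals $\Vu$ and $\Vz$ are viscous potentials on $\bU$ and $\bZ$. The
functional $\calR:\Zri\to[0,\infty]$ is convex, lower semicontinuous, and
positively $1$-homogeneous, and there are $c_\calR,C_\calR>0$ with
$c_\calR\|\eta\|_{\Zri}\le\calR(\eta)\le C_\calR\|\eta\|_\bZ$ for all
$\eta\in\bZ$.
\end{hypothesis}

In particular, $\calR$ is subadditive and continuous on $\bZ$. We set
$\Psi_\eps(q'):=\calR(z')+\Phi_\eps(q')$ and $\Wz^*:=(\calR{+}\Vz)^*$. Then
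$0\le\Wz^*\le\Vz^*$ and
$\Psi_\eps^*(\mu,\zeta)=w_\eps\big(\Vu^*(\mu),\Wz^*(\zeta)\big)$.

\subsection{Assumptions on the energy}

\begin{hypothesis}[Energy]\label{hy:E}
The energy $\calE:[0,T]\times\bQ\to(0,\infty]$ has domain $[0,T]\times\mathrm D$
with $\mathrm D\subset\Ue\times\Ze$, and each $\calE(t,\cdot)$ is weakly lower
semicontinuous. There is $C_\#>0$ such that, for all $q\in\mathrm D$, the map
$\calE(\cdot,q)$ is differentiable with $|\pl_t\calE|\le C_\#\calE$. With
$\mfE(q):=\sup_t\calE(t,q)$, the sublevels of $\mfE+\|\cdot\|_{\bU\times\Zri}$
are bounded in $\Ue\times\Ze$.
\end{hypothesis}

The bound on $\pl_t\calE$ implies
\begin{equation}\label{eq:Etime}
\mfE(q)\le\mathrm e^{C_\#T}\calE(t,q)\quad\text{and}\quad
|\calE(t,q)-\calE(\hat t,q)|\le C_\#\mfE(q)\,|t-\hat t| .
\end{equation}
With the Fr\'echet subdifferential $\pl_q\calE(t,q)\subset\bQ^*$ of
$\calE(t,\cdot)$, the \emph{generalized slopes} $\Slo=(\Slo_\sfu,\Slo_\sfz)$ are
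\begin{equation}\label{eq:slopes}
\Slo_\sfu(t,q):=\inf_{(\mu,\zeta)\in\pl_q\calE(t,q)}\Vu^*(-\mu),\qquad
\Slo_\sfz(t,q):=\inf_{(\mu,\zeta)\in\pl_q\calE(t,q)}\Wz^*(-\zeta).
\end{equation}
Both are finite if $\pl_q\calE(t,q)\ne\emptyset$, and both are infinite
otherwise.

\begin{hypothesis}[Slopes and power]\label{hy:lsc}
Let $t_n\to t$ and $q_n\weakto q$ in $\bQ$ with $\sup_n\mfE(q_n)<\infty$.
\begin{enumerate}
\item[(a)] $\Slo_\sfx(t,q)\le\liminf_n\Slo_\sfx(t_n,q_n)$ for
$\sfx\in\{\sfu,\sfz\}$.
\item[(b)] If some sequence $\xi_n\in\pl_q\calE(t,q_n)$ converges weakly, then
$\pl_t\calE(t,q_n)\to\pl_t\calE(t,q)$.
\end{enumerate}
\end{hypothesis}

By reflexivity and a subsequence argument, it suffices in (b) that $(\xi_n)_n$ is
bounded.

\subsection{A priori estimates}
As in \cite[Secs.\,4.4, 4.6]{MR}, a \emph{viscous solution} is a curve
$q\in\AC([0,T];\bQ)$ with $q(0)\in\mathrm D$, together with a measurable $\xi$
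such that $\xi(t)\in\pl_q\calE(t,q(t))$ and $-\xi(t)\in\pl\Psi_\eps(q'(t))$ a.e.,
and
\begin{equation}\label{eq:EDB}
\calE(t,q(t))+\int_0^t\big(\Psi_\eps(q')+\Psi_\eps^*(-\xi)\big)\dd r
=\calE(0,q(0))+\int_0^t\pl_t\calE(r,q(r))\dd r\quad\text{for all }t\in[0,T].
\end{equation}
From now on, $q_k=(u_k,z_k)$ with selections $\xi_k$ are viscous solutions for a
sequence $\eps_k\to0^+$, and
\begin{equation}\label{eq:init}
q_k(0)\to q_0\ \text{ in }\bQ,\qquad \calE(0,q_k(0))\to\calE(0,q_0)
\qquad\text{for some }q_0\in\mathrm D .
\end{equation}
Their dissipation rate, expressed through the slopes, is
\begin{equation}\label{eq:g}
g_k(t):=\calR(z_k'(t))+\Phi_{\eps_k}(q_k'(t))
+w_{\eps_k}\big(\Slo(t,q_k(t))\big).
\end{equation}
By \eqref{eq:slopes} we have
$g_k\le\Psi_{\eps_k}(q_k')+\Psi^*_{\eps_k}(-\xi_k)$, and therefore
\begin{equation}\label{eq:EDI}
\calE(t,q_k(t))+\int_0^tg_k\dd r\le\calE(0,q_k(0))
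+\int_0^t\pl_t\calE(r,q_k(r))\dd r .
\end{equation}

\begin{lemma}[A priori estimates]\label{le:apriori}
The quantities $\mfE(q_k(t))$, $|\pl_t\calE(t,q_k(t))|$, and $\int_0^Tg_k\dd r$
are bounded uniformly in $k$ and $t$. Along a subsequence, $(\xi_k(t))_k$ is
bounded in $\bQ^*$ for a.a.\ $t$.
\end{lemma}
\begin{proof}
The right-hand side $f_k(t)$ of \eqref{eq:EDB} satisfies
$f_k'\le C_\#\calE(\cdot,q_k)\le C_\#f_k$. By Gr\"onwall's lemma both terms on
the left of \eqref{eq:EDB} are uniformly bounded, and with \eqref{eq:Etime} the
first claim follows. Since
$0\le\Psi_1^*\le\max\{\eps,\eps^\alpha\}\Psi_\eps^*$, we also get
$\Psi_1^*(-\xi_k)\to0$ in $\mathrm L^1(0,T)$, hence a.e.\ along a subsequence.
Finally, $\Psi_1\le1$ on a ball of some radius $\rho>0$ around $0$, so that
$\Psi_1^*(\xi)\ge\rho\|\xi\|_{\bQ^*}-1$.
\end{proof}

\section{Parametrized Balanced-Viscosity solutions}\label{se:pBV}

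The definitions in this section are those of \cite[Secs.\,5.1--5.3]{MR}.

\subsection{M-functions}
For $\eps>0$ let
\begin{equation}\label{eq:Meps}
\mfM_\eps(t,q,t',q'):=\calR(z')+t'\,\Phi_\eps(q'/t')
+t'\,w_\eps\big(\Slo(t,q)\big)\quad\text{if }t'>0,
\end{equation}
and $\mfM_\eps:=\infty$ if $t'=0$. Denote by $\mathscr D$ the set of weak limits
of sequences $(t_n,q_n)$ with $\pl_q\calE(t_n,q_n)\neq\emptyset$ and
$\sup_n\mfE(q_n)<\infty$. The reduced limiting M-function is needed only for
$t'=0$, so we drop this argument:
\begin{equation}\label{eq:Mred}
\Mred(t,q,v):=\begin{cases}
\mfB\big(v,\Slo(t,q)\big)&\text{if }\pl_q\calE(t,q)\ne\emptyset,\\
0&\text{if }\pl_q\calE(t,q)=\emptyset,\ (t,q)\in\mathscr D,\ v=0,\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Admissible parametrized curves}
A curve $\sfz:[a,b]\to\bZ$ is \emph{$\calR$-absolutely continuous} if there is
$f\in\mathrm L^1(a,b)$ with
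$\calR(\sfz(s_2){-}\sfz(s_1))\le\int_{s_1}^{s_2}f\dd s$ for all $s_1\le s_2$. We
use the standard properties of the metric derivative, see
\cite[Thm.\,1.1.2]{AGS} and, for asymmetric distances, \cite[Sec.\,2]{RMS}: for
such a curve,
\begin{equation}\label{eq:md}
\calR[\sfz'](s):=\lim_{h\to0}\calR\Big(\frac{\sfz(s{+}h)-\sfz(s)}h\Big)
\ \text{ exists a.e., and }\ \Var_\calR(\sfz;[a,b])=\int_a^b\calR[\sfz']\dd s .
\end{equation}
Here $\Var_\calR$ is the supremum of $\sum_i\calR(\sfz(s_i){-}\sfz(s_{i-1}))$
over all partitions $a=s_0<\dots<s_N=b$. Given a curve $(\sft,\sfq)$, we let
\[
\Ga:=\{\,s\mid\Slo(\sft(s),\sfq(s))\ne(0,0)\,\}\ \text{ if }\alpha\ge1,\qquad
\Ga:=\{\,s\mid\Slo_\sfz(\sft(s),\sfq(s))>0\,\}\ \text{ if }\alpha<1 .
\]

\begin{definition}[Admissible curves]\label{de:adm}
A curve $(\sft,\sfq)=(\sft,\sfu,\sfz):[a,b]\to[0,T]\times\bQ$ is
\emph{admissible} if
\begin{enumerate}
\item[(A1)] $\sup_s\mfE(\sfq(s))<\infty$, $\sft$ is nondecreasing and absolutely
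continuous, $\sfu\in\AC([a,b];\bU)$, and $\sfz$ is $\calR$-absolutely continuous;
\item[(A2)] $\Slo(\sft(s),\sfq(s))=(0,0)$ wherever $\sft'(s)>0$;
\item[(A3)] on the relatively open set $\Ga$, $\sft$ is locally constant and
$\sfz$ is locally absolutely continuous in $\bZ$;
\item[(A4)] the following function is integrable on $(a,b)$:
\begin{equation}\label{eq:M0}
\mfM_0[\sft,\sfq](s):=\calR[\sfz'](s)+\begin{cases}
\Mred(\sft(s),\sfq(s),\sfq'(s))&\text{if }s\in\Ga,\\ 0&\text{otherwise.}
\end{cases}
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Definition and existence of pBV solutions}
The last assumption is \cite[Hyp.\,5.7]{MR}.

\begin{hypothesis}[Parametrized chain rule]\label{hy:chain}
Along every admissible curve, $s\mapsto\calE(\sft(s),\sfq(s))$ is absolutely
continuous and
$\frac{\mathrm d}{\mathrm ds}\calE(\sft,\sfq)-\pl_t\calE(\sft,\sfq)\,\sft'
\ge-\mfM_0[\sft,\sfq]$ a.e.
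\end{hypothesis}

\begin{definition}[pBV solutions]
An admissible curve is a \emph{parametrized Balanced-Viscosity (pBV) solution} if
for all $s_1\le s_2$
\begin{equation}\label{eq:pBV}
\calE(\sft(s_2),\sfq(s_2))+\int_{s_1}^{s_2}\mfM_0[\sft,\sfq]\dd s
=\calE(\sft(s_1),\sfq(s_1))+\int_{s_1}^{s_2}\pl_t\calE(\sft,\sfq)\,\sft'\dd s .
\end{equation}
It is \emph{enhanced} if moreover $\sfz\in\AC([a,b];\bZ)$.
\end{definition}

\begin{theorem}[Convergence to pBV solutions]\label{th:pBV}
Assume Hypotheses \ref{hy:diss}--\ref{hy:lsc} and \ref{hy:chain}, and let $q_k$
be viscous solutions with \eqref{eq:init}. Let $\sft_k:[0,\sfS]\to[0,T]$ be
absolutely continuous, nondecreasing, and surjective, and suppose that
$\sfq_k=(\sfu_k,\sfz_k):=q_k\circ\sft_k$ satisfies, with $L$ independent of $k$,
\begin{equation}\label{eq:norm}
\sft_k'+\mfM_{\eps_k}(\sft_k,\sfq_k,\sft_k',\sfq_k')+\|\sfu_k'\|_\bU\le L
\quad\text{a.e.\ in }(0,\sfS).
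\end{equation}
Then there are a subsequence and a pBV solution $(\sft,\sfq)$ on $[0,\sfS]$, with
$\sft(0)=0$, $\sft(\sfS)=T$, and $\sfq(0)=q_0$, such that:
\begin{enumerate}
\item $\sft$, $\sfu$, $\sfz$ are Lipschitz with values in $\R$, $\bU$, $\Zri$,
respectively, $\sfz\in\mathrm C^0([0,\sfS];\bZ)$, and $\sfq$ is weakly continuous
in $\Ue\times\Ze$;
\item $\sft_k\to\sft$ uniformly, $\sfu_k\overset*\weakto\sfu$ in
$W^{1,\infty}(0,\sfS;\bU)$, $\sfz_k\to\sfz$ in $\mathrm C^0([0,\sfS];\bZ)$, and
$\sfq_k(s)\weakto\sfq(s)$ in $\Ue\times\Ze$ for all $s$;
\item $\calE(\sft_k(s),\sfq_k(s))\to\calE(\sft(s),\sfq(s))$ for all $s$, and for
all $s_1\le s_2$
\[
\int_{s_1}^{s_2}\mfM_{\eps_k}(\sft_k,\sfq_k,\sft_k',\sfq_k')\dd s\to
\int_{s_1}^{s_2}\mfM_0[\sft,\sfq]\dd s ;
\]
\item if also $\|\sfz_k'\|_\bZ\le L$ a.e., then $\sfz$ is Lipschitz in $\bZ$, so
that the solution is enhanced.
\end{enumerate}
\end{theorem}

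The proof is given in Section \ref{su:pf.pBV}.

\section{True Balanced-Viscosity solutions}\label{se:BV}

\subsection{Definition of BV solutions}
We follow \cite[Secs.\,6.1, 6.4]{MR}. A curve $q:[0,T]\to\bQ$ is
\emph{regulated} if its one-sided limits $q(t^\pm)$ exist in norm, with the
convention $q(0^-):=q(0)$ and $q(T^+):=q(T)$. Its jump set $\mathrm J[q]$
consists of the times at which $q(t^-)$, $q(t)$, $q(t^+)$ are not all equal.

Let $\mathcal A_t(q_-,q_+)$ be the set of curves $\Theta:[0,1]\to\bQ$ from $q_-$
to $q_+$ such that $(t,\Theta)$, with constant time component, is admissible. Put
\begin{equation}\label{eq:cost}
\cost(t;q_-,q_+):=\inf_{\Theta\in\mathcal A_t(q_-,q_+)}
\int_0^1\mfM_0[t,\Theta]\dd r
\end{equation}
and $\Delta(t;q_-,q_+):=\cost(t;q_-,q_+)-\calR(z_+{-}z_-)\ge0$. For $t_0<t_1$
define
\begin{equation}\label{eq:VarM}
\Var_{\mfM_0}(q;[t_0,t_1]):=\Var_\calR(z;[t_0,t_1])
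+\!\sum_{t_0<t\le t_1}\!\Delta(t;q(t^-),q(t))
+\!\sum_{t_0\le t<t_1}\!\Delta(t;q(t),q(t^+)),
\end{equation}
where $t$ runs through $\mathrm J[q]\cup\{t_0,t_1\}$. For $t_0=t_1$ the variation
is $0$.

\begin{definition}[BV solutions]\label{de:BV}
A regulated curve $q=(u,z)$ with $u\in\BV([0,T];\bU)$ and $z\in\BV([0,T];\Zri)$
is a \emph{(true) BV solution} if $\Slo(t,q(t))=(0,0)$ for all
$t\notin\mathrm J[q]$ and, for all $t_0\le t_1$,
\begin{equation}\label{eq:BV}
\calE(t_1,q(t_1))+\Var_{\mfM_0}(q;[t_0,t_1])
=\calE(t_0,q(t_0))+\int_{t_0}^{t_1}\pl_t\calE(t,q(t))\dd t .
\end{equation}
It is \emph{enhanced} if $q\in\BV([0,T];\bQ)$ and there are curves
$\Theta_t\in\mathcal A_t(q(t^-),q(t^+))\cap\AC([0,1];\bQ)$, $t\in\mathrm J[q]$,
of finite total length in $\bQ$, such that $\Theta_t$ passes through $q(t)$ and
is optimal, i.e.
\begin{equation}\label{eq:opt}
\calE(t,q(t^-))-\calE(t,q(t^+))=\cost(t;q(t^-),q(t^+))
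=\int_0^1\mfM_0[t,\Theta_t]\dd r .
\end{equation}
\end{definition}

\begin{remark}[Optimal transitions]\label{rm:opt}
This remark concerns enhanced BV solutions only. In \cite[Def.\,6.7]{MR} the last
equality in \eqref{eq:opt} is written pointwise, without the integral. We read it
in integrated form, which is what the construction in \cite[Thm.\,6.15]{MR}
provides. A constant integrand cannot be achieved in general: a jump of positive
cost may contain a part where $z$ rests and $u$ crosses a segment of equilibria
(cf.\ the second example in \cite[Sec.\,1]{ARS}), and there the integrand
vanishes in every parametrization. That definition also considers end points with
vanishing slopes. We prove this property for all one-sided limits, that is, apart
from the conventional values $q(0^-)$ and $q(T^+)$.
\end{remark}

\subsection{Existence of BV solutions}

\begin{theorem}[Convergence to BV solutions]\label{th:BV}
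Assume Hypotheses \ref{hy:diss}--\ref{hy:lsc} and \ref{hy:chain}, and let $q_k$
be viscous solutions with \eqref{eq:init} and
$\sup_k\int_0^T\|u_k'\|_\bU\dd t<\infty$. Then some subsequence converges weakly
in $\bQ$ at every $t\in[0,T]$. The limit $q$ of any such subsequence is a BV
solution and, for all $t$ and all $t_0\le t_1$,
\begin{equation}\label{eq:BVconv}
q_k(t)\weakto q(t)\text{ in }\Ue\times\Ze,\quad
\calE(t,q_k(t))\to\calE(t,q(t)),\quad
\int_{t_0}^{t_1}g_k\dd t\to\Var_{\mfM_0}(q;[t_0,t_1]),
\end{equation}
where $g_k=\mfM_{\eps_k}(\cdot,q_k,1,q_k')$ as in \eqref{eq:g}. If also
$\sup_k\int_0^T\|z_k'\|_\bZ\dd t<\infty$, then $q$ is enhanced.
\end{theorem}

The proof is given in Section \ref{su:pf.BV}.

\section{Proof of the main results}\label{se:proofs}

\subsection{Proof of Theorem \ref{th:pBV}}\label{su:pf.pBV}
By \eqref{eq:norm} we have $\sft_k'>0$ a.e., so $\sft_k$ has an increasing
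inverse $\sfs_k$. A change of variables gives
\[
m_k(s):=\int_0^s\mfM_{\eps_k}(\sft_k,\sfq_k,\sft_k',\sfq_k')\dd r
=\int_0^{\sft_k(s)}g_k\dd t .
\]

\STEP{1. Compactness.}
The functions $\sft_k$, $m_k$, and $\sfu_k$ are $L$-Lipschitz, and Jensen's
inequality yields
\begin{equation}\label{eq:Rk}
c_\calR\|\sfz_k(b){-}\sfz_k(a)\|_{\Zri}\le\calR\big(\sfz_k(b){-}\sfz_k(a)\big)
\le m_k(b)-m_k(a)\qquad\text{for }a\le b .
\end{equation}
By \eqref{eq:init}, Lemma \ref{le:apriori}, and Hypothesis \ref{hy:E}, all
$\sfq_k(s)$ thus lie in one closed ball $B$ of $\Ue\times\Ze$. With $(\mu_n)_n$
dense in the unit ball of $\bU^*$, we equip $B$ with the metric
\[
d(q,\hat q):=\sum_{n\ge1}2^{-n}|\la\mu_n,u{-}\hat u\ra|+\|z{-}\hat z\|_{\Zri}.
\]
The ball $B$ is weakly sequentially compact, and weak convergence in $B$ implies
convergence of the $z$-components in $\bZ$, hence convergence for $d$. So $(B,d)$
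is compact and, by uniqueness of limits, the two convergences coincide. The
curves $\sfq_k$ are equi-Lipschitz for $d$. The Arzel\`a--Ascoli theorem provides
a uniformly convergent subsequence of $(\sft_k,m_k,\sfq_k)$, with a continuous
limit $(\sft,m,\sfq)$. Consequently, whenever $s_k\to s$,
\begin{equation}\label{eq:conv}
\sft_k(s_k)\to\sft(s),\quad m_k(s_k)\to m(s),\quad
\sfq_k(s_k)\weakto\sfq(s)\text{ in }\Ue{\times}\Ze,\quad
\sfz_k(s_k)\to\sfz(s)\text{ in }\bZ .
\end{equation}
The end point conditions, the Lipschitz bounds, the bound on $\mfE$, and
\eqref{eq:Rk} pass to the limit, and \eqref{eq:conv} identifies the weak$^*$
limit of the bounded sequence $(\sfu_k)_k$ in $W^{1,\infty}(0,\sfS;\bU)$. This
proves (1), (2), (A1), the Lipschitz bound in (4), and
\begin{equation}\label{eq:Rm}
\calR[\sfz']\le m'\le L\quad\text{a.e.\ in }(0,\sfS).
\end{equation}
Choosing $s_k\to s$ such that \eqref{eq:norm} holds at $s_k$, we also find
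\begin{equation}\label{eq:inD}
(\sft(s),\sfq(s))\in\mathscr D\quad\text{for all }s\in[0,\sfS].
\end{equation}

\STEP{2. Testing with constant forces.}
Put $\sigma(s):=\Slo(\sft(s),\sfq(s))$. Fix $s\in[0,\sfS]$, $\theta\in(0,1)$, and
$c\in[0,\infty)^2$ with $c\le\sigma(s)$. We claim that there is a relatively open
interval $I\ni s$ such that
\begin{gather}
\calR\big(\sfz(b){-}\sfz(a)\big)+\theta\,\la\xi,\sfq(b){-}\sfq(a)\ra\le m(b)-m(a)
\quad\text{for all }a<b\text{ in }I\text{ and }\xi\in K^\alpha(c),
\label{eq:key}\\
\sft\text{ is constant on }I\quad\text{if }c\ne(0,0).\label{eq:frozen}
\end{gather}

Choose $I$ such that $\Slo(\sft_k,\sfq_k)\ge\theta c$ on $I$ for all large $k$.
If this were impossible, there would be a label $\sfx$, a subsequence, and points
$s_k\to s$ with $\Slo_\sfx(\sft_k(s_k),\sfq_k(s_k))<\theta c_\sfx$. Then
$c_\sfx>0$, while \eqref{eq:conv} and Hypothesis \ref{hy:lsc}(a) give
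$c_\sfx\le\sigma_\sfx(s)\le\theta c_\sfx$, a contradiction.

Now let $a<b$ in $I$ and $\xi\in K^\alpha(c)$. For large $k$, by \eqref{eq:g},
\eqref{eq:K}, and the Fenchel--Young inequality,
\begin{align*}
g_k&\ge\calR(z_k')+\theta\big(\Phi_{\eps_k}(q_k')+w_{\eps_k}(c)\big)\\
&\ge\calR(z_k')+\theta\big(\Phi_{\eps_k}(q_k')+\Phi^*_{\eps_k}(\xi)\big)
\ge\calR(z_k')+\theta\,\la\xi,q_k'\ra
\qquad\text{a.e.\ in }(\sft_k(a),\sft_k(b)).
\end{align*}
Integration and Jensen's inequality give \eqref{eq:key} for $(\sfq_k,m_k)$, and
\eqref{eq:conv} gives it for $(\sfq,m)$. The first line also shows that
$\theta\,w_{\eps_k}(c)\,(\sft_k(b){-}\sft_k(a))\le L\sfS$. For $c\neq(0,0)$ we
have $w_{\eps_k}(c)\to\infty$, and \eqref{eq:frozen} follows.

\STEP{3. Admissibility and the bound $\mfM_0[\sft,\sfq]\le m'$.}
The set $\Ga$ is relatively open by Hypothesis \ref{hy:lsc}(a). We first use
Step 2 with $\theta=\frac12$ and $c_\sfx=\min\{\sigma_\sfx(s),1\}$. By
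\eqref{eq:frozen},
\begin{equation}\label{eq:locconst}
\sft\text{ is constant near every }s\text{ with }\sigma(s)\ne(0,0).
\end{equation}
If $s\in\Ga$, then Lemma \ref{le:K}(b) applies to $c$, and the supremum over
$\|\zeta\|_{\bZ^*}\le\rho$ in \eqref{eq:key} yields
$\frac\rho2\|\sfz(b){-}\sfz(a)\|_\bZ\le L(b{-}a)$ on $I$. This proves (A2) and
(A3). Being locally Lipschitz with values in the reflexive space $\bQ$, the curve
$\sfq$ is differentiable a.e.\ in $\Ga$.

Let $s\in\Ga\cap(0,\sfS)$ be a point at which $\sfq'$, $\calR[\sfz']$, and $m'$
exist. In \eqref{eq:key} we take $a=s$, divide by $b-s$, let $b\downarrow s$, and
then let $\theta\uparrow1$. The result is
\[
\calR[\sfz'](s)+\la\xi,\sfq'(s)\ra\le m'(s)\qquad
\text{for all finite }c\le\sigma(s)\text{ and all }\xi\in K^\alpha(c).
\]
If $\sigma(s)$ is finite, we choose $c=\sigma(s)$, and Lemma \ref{le:K}(a) gives
$\mfM_0[\sft,\sfq](s)\le m'(s)$. If $\sigma(s)=(\infty,\infty)$, every
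$\xi\in\bQ^*$ is allowed by Lemma \ref{le:K}(c). Then $\sfq'(s)=0$, so that
$\Mred(\sft(s),\sfq(s),\sfq'(s))=0$ by \eqref{eq:inD}, and the same bound holds.
Outside $\Ga$ the bound is \eqref{eq:Rm}. Hence
\begin{equation}\label{eq:Mm}
\mfM_0[\sft,\sfq]\le m'\le L\quad\text{a.e.\ in }(0,\sfS).
\end{equation}
The left-hand side is measurable, since $\sigma_\sfu$, $\sigma_\sfz$, and the
contact potentials are semicontinuous. Thus (A4) holds and $(\sft,\sfq)$ is
admissible.

\STEP{4. The energy-dissipation balance.}
We treat the power in the original time, where Lemma \ref{le:apriori} supplies
the bounded subgradients required by Hypothesis \ref{hy:lsc}(b). By Helly's
theorem for monotone functions we may assume that $\sfs_k(t)\to\sfs(t)$ for all
$t\in[0,T]$. Then \eqref{eq:conv} gives
\begin{equation}\label{eq:q}
\sft(\sfs(t))=t\quad\text{and}\quad
q_k(t)=\sfq_k(\sfs_k(t))\weakto q(t):=\sfq(\sfs(t))\ \text{ in }\Ue\times\Ze .
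\end{equation}
Along a further subsequence, therefore,
$\pl_t\calE(\cdot,q_k)\to\pl_t\calE(\cdot,q)$ a.e., and in $\mathrm L^1(0,T)$ by
dominated convergence. If $\sft'(r)>0$, then $r$ is the only preimage of
$\sft(r)$, so $q(\sft(r))=\sfq(r)$. Changing variables, we obtain
\begin{equation}\label{eq:P}
P(s):=\int_0^{\sft(s)}\pl_t\calE(t,q(t))\dd t
=\int_0^s\pl_t\calE(\sft,\sfq)\,\sft'\dd r .
\end{equation}

Let $s_k\to s$, and write $e_k:=\calE(\sft_k(s_k),\sfq_k(s_k))$ and
$e(s):=\calE(\sft(s),\sfq(s))$. Weak lower semicontinuity and \eqref{eq:Etime}
give $e(s)\le\liminf_ke_k$. Using in turn \eqref{eq:EDI}, Hypothesis
\ref{hy:chain}, and \eqref{eq:Mm}, we get
\[
\limsup_{k\to\infty}e_k+m(s)\ \le\ e(0)+P(s)\ \le\
e(s)+\int_0^s\mfM_0[\sft,\sfq]\dd r\ \le\ e(s)+m(s).
\]
So all these inequalities are equalities. This proves \eqref{eq:pBV} and
\begin{equation}\label{eq:final}
m(s)=\int_0^s\mfM_0[\sft,\sfq]\dd r,\qquad
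\calE(\sft_k(s_k),\sfq_k(s_k))\to\calE(\sft(s),\sfq(s))\ \text{ whenever }s_k\to s,
\end{equation}
which contains (3). The proof of Theorem \ref{th:pBV} is complete.\qed

\subsection{Proof of Theorem \ref{th:BV}}\label{su:pf.BV}
We reparametrize and then compute the variation \eqref{eq:VarM}.

\STEP{1. Reparametrization.}
Let $\ell_k(t):=\int_0^t(1+g_k+\|u_k'\|_\bU)\dd r$, with $\|z_k'\|_\bZ$ added to
the integrand in the enhanced case. By Lemma \ref{le:apriori},
$L:=\sup_k\ell_k(T)$ is finite. The inverse $\sft_k:[0,1]\to[0,T]$ of
$\sfs_k:=\ell_k/\ell_k(T)$ is Lipschitz and satisfies \eqref{eq:norm}. In the
enhanced case we also have $\|\sfz_k'\|_\bZ\le L$.

Hence Section \ref{su:pf.pBV} applies to every subsequence. By \eqref{eq:q},
pointwise weak limit points exist, and each has the form $q=\sfq\circ\sfs$ with a
pBV solution $(\sft,\sfq)$ and a strictly increasing right inverse $\sfs$ of
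$\sft$. By Theorem \ref{th:pBV}(1), $q$ has the regularity required in Definition
\ref{de:BV}, with $q(t^\pm)=\sfq(\sfs(t^\pm))$ and $\sft(\sfs(t^\pm))=t$. In
Step 4 we will show that
\begin{equation}\label{eq:Var}
\Var_{\mfM_0}(q;[t_0,t_1])=\int_{\sfs(t_0)}^{\sfs(t_1)}\mfM_0[\sft,\sfq]\dd s
\qquad\text{for }t_0<t_1 .
\end{equation}
Then \eqref{eq:BV} follows from \eqref{eq:pBV} and \eqref{eq:P}, and
\eqref{eq:BVconv} follows from \eqref{eq:conv} and \eqref{eq:final} with
$s_k=\sfs_k(t)$. As the limits in \eqref{eq:BVconv} depend only on $q$, they hold
along the whole subsequence that converges to $q$.

\STEP{2. Stationarity and local stability.}
If $\sigma(s)\ne(0,0)$, then by \eqref{eq:locconst} some neighborhood of $s$
contains at most one value of $\sfs$. Therefore
\begin{equation}\label{eq:acc}
\sigma=(0,0)\quad\text{at every accumulation point of }\sfs([0,T]).
\end{equation}
This applies to $\sfs(t^-)$ for $t>0$ and to $\sfs(t^+)$ for $t<T$. So both
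slopes vanish at the corresponding points $(t,q(t^\pm))$, and in particular at
$(t,q(t))$ for every $t\notin\mathrm J[q]$.

\STEP{3. Jump costs.}
Let $a\le b$ with $\sft(a)=\sft(b)=t$. The curve $\Theta(r):=\sfq(a+r(b{-}a))$
belongs to $\mathcal A_t(\sfq(a),\sfq(b))$, and
$\int_0^1\mfM_0[t,\Theta]\dd r=\int_a^b\mfM_0[\sft,\sfq]\dd s$ by homogeneity
(for $a=b$ use \eqref{eq:inD}). By \eqref{eq:pBV} this integral equals the drop
of the energy, and by Hypothesis \ref{hy:chain} no competitor in \eqref{eq:cost}
costs less. Thus
\begin{equation}\label{eq:jump}
\cost(t;\sfq(a),\sfq(b))=\int_a^b\mfM_0[\sft,\sfq]\dd s
=\calE(t,\sfq(a))-\calE(t,\sfq(b)).
\end{equation}
The choice $[a,b]=[\sfs(t^-),\sfs(t^+)]$ gives a curve $\Theta_t$ through $q(t)$
that satisfies \eqref{eq:opt}. In the enhanced case $\sfq$ is Lipschitz in $\bQ$.
Since these intervals are pairwise disjoint, the length of $\sfq$ then bounds the
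total length of the $\Theta_t$, as well as the $\bQ$-variation of $q$.

\STEP{4. Proof of \eqref{eq:Var}.}
Let $J:=[\sfs(t_0),\sfs(t_1)]$ and let $F$ be the closure of $\sfs([t_0,t_1])$.
We call the components $(a_j,b_j)$ of $J\setminus F$ gaps. They are the nonempty
intervals among $(\sfs(t^-),\sfs(t))$, $t_0<t\le t_1$, and $(\sfs(t),\sfs(t^+))$,
$t_0\le t<t_1$. Put $R_j:=\calR(\sfz(b_j){-}\sfz(a_j))$. By \eqref{eq:jump},
terms with equal end states vanish, and the two sums in \eqref{eq:VarM} add up to
$\sum_j\big(\int_{a_j}^{b_j}\mfM_0[\sft,\sfq]\dd s-R_j\big)$. Moreover,
$\mfM_0[\sft,\sfq]=\calR[\sfz']$ a.e.\ in $F$ by \eqref{eq:acc}, because $F$ has
at most countably many isolated points. It remains to show that
\begin{equation}\label{eq:VarR}
\Var_\calR(z;[t_0,t_1])=\int_F\calR[\sfz']\dd s+\sum_jR_j .
\end{equation}

Let $\tilde\sfz$ agree with $\sfz$ on $F$ and be affine on each $[a_j,b_j]$. By
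subadditivity, $\calR(\tilde\sfz(b){-}\tilde\sfz(a))\le L(b{-}a)$ for $a\le b$,
so \eqref{eq:md} applies to $\tilde\sfz$. On the gaps
$\calR[\tilde\sfz']=R_j/(b_j{-}a_j)$. Taking difference quotients within $F$
shows that $\calR[\tilde\sfz']=\calR[\sfz']$ a.e.\ in $F$. Hence the right-hand
side of \eqref{eq:VarR} equals $\Var_\calR(\tilde\sfz;J)$, which is at least
$\Var_\calR(z;[t_0,t_1])$ since $z=\tilde\sfz\circ\sfs$.

Conversely, take a partition of $J$. Adding the end points of the gaps that it
meets does not decrease its sum for $\tilde\sfz$. Deleting then the points inside
the gaps leaves the sum unchanged, by homogeneity. The remaining points lie in
$F$ and can be approximated by values of $\sfs$. Since $\sfz$ and $\calR$ are
continuous with respect to the norm of $\bZ$, the sum is at most
$\Var_\calR(z;[t_0,t_1])$. This proves \eqref{eq:VarR}, and with it Theorem
\ref{th:BV}.\qed

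\end{document}
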